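\documentclass[10pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathtt{E}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\K}{\widetilde{\mathcal{H}}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\tA}{\widetilde{\mathbf{A}}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\g}{\bm{\gamma}_1}
\newcommand{\Leb}{\mathrm{L}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Ql}{\mathcal{Q}}
\newcommand{\inter}[1]{\overset{#1}{\hookrightarrow}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Ran}{Ran}
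\DeclareMathOperator{\Ker}{Ker}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Necessary and sufficient conditions for the transfer of hypocoercivity by intertwining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Patie and Vaidyanathan showed that a contraction semigroup $P$ which intertwines with a normal semigroup inherits its exponential decay, provided that the induced resolution of identity becomes bounded after multiplication by a weight $m$ with $|m(\gamma)|\geq ce^{-T\Re\gamma}$. We determine all the weights for which this transfer takes place. The necessary and sufficient condition is that $|m|$ dominate, on the non-zero spectrum, a positive multiple of the modulus of an inner function with bounded derivative. When it fails, some admissible $P$ has no uniform decay at all. A second, two-point condition characterizes hypocoercivity at the exact rate of the spectral gap, and for every weight and every time we identify the optimal bound up to a factor $3$. For a self-adjoint reference, an intertwining with dense range is by itself sufficient if and only if the non-zero spectrum is a sequence with $\sum 1/\gamma_n<\infty$, and the best hypocoercive constant is then $\prod_{n\geq2}(\gamma_n+\gamma_1)/(\gamma_n-\gamma_1)$. We also treat reference semigroups that are not normal. As an application, non-local Jacobi semigroups are hypocoercive with a constant that depends only on the spectral gap.
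\end{abstract}
\maketitle

\section{Introduction}

Let $P=(e^{-t\A})_{t\geq0}$ be a contraction semigroup on a Hilbert space $\Hs$, and let $P_\infty$ be the orthogonal projection onto its invariant vectors. Following Villani \cite{Vi}, one calls $P$ hypocoercive with rate $\gamma>0$ and constant $C$ if
\[
\norm{P_t-P_\infty}\leq Ce^{-\gamma t},\qquad t\geq0 .
\]
Building on work of Patie and Savov \cite{PS}, Patie and Vaidyanathan \cite{PV} proposed to derive such estimates from an intertwining $P_t\Lambda=\Lambda\tP_t$, where $\Lambda$ has dense range and $\tP=(e^{-t\tA})_{t\geq0}$ is normal with spectral gap $\g$. Their main result, \cite[Theorem 2.1]{PV}, requires a function $m$ on $\sigma(\tA)$ with two properties. The first one, (a), recalled below, says that $m$ compensates for the unboundedness of the spectral projections transported by $\Lambda$. The second one is
\begin{equation}\tag{b}\label{b}
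|m(\gamma)|\geq ce^{-T\Re\gamma}\quad\text{on }\sigma(\tA),\text{ for some }c,T>0.
\end{equation}
Their conclusion is that, for $t>T$,
\begin{equation}\label{eq:PV}
\norm{P_t-P_\infty}\leq\sup\left\{|e^{-\gamma t}/m(\gamma)|;\ \gamma\in\sigma(\tA),\ \Re\gamma\geq\g\right\}.
\end{equation}

In this paper we replace \eqref{b} by a condition that is necessary and sufficient, and \eqref{eq:PV} by a bound that is optimal up to a factor $3$ for every $\tA$, $m$ and $t$. The weight may now have zeros, and may even vanish identically. The gain comes from the bounded $H^\infty$ calculus of a contraction semigroup, which is not used in \cite{PV}. The converse statements come from a construction of contractive Hilbert norms, which shows that this calculus and (a) together account for all the decay that can be guaranteed.

Two-sided intertwinings were developed further by Miclo and Patie \cite{MP}, and by Cheridito et al.~\cite{CPSV} for non-local Jacobi semigroups. There $m$ is the Laplace transform of a random time, so that \eqref{b} holds when $\tA$ is self-adjoint. For Ornstein--Uhlenbeck semigroups, the other application in \cite{PV}, the norm $\norm{P_t-P_\infty}$ is known exactly, see Arnold et al.~\cite{ASS}, and we do not return to them. The closest antecedents of our method involve no weight. Bounding a function of a matrix by interpolation on its spectrum is a classical consequence of the work of von Neumann and of Sarason \cite{Sa}. It was developed by Nikolski \cite{Ni} and applied to finite Markov chains by Szehr et al.~\cite{SRW}. The link between the decay of a translation semigroup and lower bounds for an inner function on a strip goes back to Moeller \cite{Mo} and Gearhart \cite{Ge}, and the qualitative part of our results for $m=0$ is close to their theory. We are not aware of earlier versions of the weighted criteria, of the lower bound in Theorem~\ref{thm:rate} for general $m$, or of the sharp constant in Theorem~\ref{thm:sa} beyond the case of two eigenvalues, for which see \cite{AAS}.

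The rest of this section contains an example and our conventions. The main results are stated in Section~\ref{sec:main} and applied in Section~\ref{sec:appl}. All proofs are in Section~\ref{sec:proofs}.

\subsection{A motivating example}\label{subsec:example}

Let $0<\gamma_1<\gamma_2<\cdots$, let $\Hs$ be the closed span of the functions $s\mapsto e^{-\gamma_ns}$ in $\Leb^2(0,\infty)$, and let $P_tf=f(\cdot+t)$. If $(e_n)$ is an orthonormal basis and $\tA e_n=\gamma_ne_n$, then $\Lambda e_n=2^{-n}e^{-\gamma_n\cdot}$ defines an intertwining operator with dense range. For $\gamma_n=n$ we have $\Hs=\Leb^2(0,\infty)$, so that $\norm{P_t}=1$ for all $t$, although $\norm{\tP_t}=e^{-t}$. For $\gamma_n=n^2$ we shall see that
\[
\norm{P_t}\leq\frac{\sinh\pi}{\pi}\,e^{-t},
\]
that the constant is optimal, and that the same estimate holds for every contraction semigroup that intertwines with this $\tP$ through an operator with dense range. Thus the amount of information that a weight has to supply depends on the size of the spectrum. Our results describe this dependence exactly.

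\subsection{Preliminaries}

Hilbert spaces are complex and separable, and semigroups are strongly continuous. As in \cite{PV}, we write $P\inter{\Lambda}\tP$ when $\Lambda:\K\to\Hs$ is bounded and $P_t\Lambda=\Lambda\tP_t$ for all $t\geq0$. A quasi-affinity is an injective bounded operator with dense range. Two semigroups are quasi-similar if they intertwine in both directions through quasi-affinities. We say that $P$ \emph{converges to equilibrium} if $\norm{P_t-P_\infty}\to0$. This norm is that of the restriction of $P_t$ to $\Hs_0=\Ker P_\infty$. By submultiplicativity, it either decays exponentially or equals $1$ for all $t$.

Let $\C_+=\{\Re z>0\}$, and let $H^\infty$ be the algebra of bounded holomorphic functions on $\C_+$, with norm $\norm{\cdot}_\infty$. For $\lambda\in\C_+$ put $b_\lambda(z)=(\lambda-z)/(\overline\lambda+z)$.

\begin{definition}
We denote by $\Theta$ the set of functions $\theta(z)=e^{-Tz}B(z)$, where $T\geq0$ and $B$ is a Blaschke product of $\C_+$, so that $|B|=\prod_j|b_{\lambda_j}|$, whose zeros satisfy
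\[
D=\sup_{y\in\R}\sum_j\frac{\Re\lambda_j}{|\lambda_j-iy|^2}<\infty .
\]
The sequence of zeros may be empty, finite or infinite, and may have repetitions.
\end{definition}

By Lemma~\ref{lem:theta} below, $\Theta$ is the set of inner functions with bounded derivative. For real zeros the condition reads $\sum_j1/\lambda_j<\infty$.

\section{Main Results}\label{sec:main}

\subsection{The normal case}

Unless stated otherwise, $\tA$ is a normal operator on $\K$, with resolution of identity $\E$ and spectral gap $\g$. By this we mean that
\[
\Sigma=\sigma(\tA)\setminus\{0\}\neq\emptyset\qquad\text{and}\qquad\g=\inf_{\gamma\in\Sigma}\Re\gamma>0 .
\]
Null subsets of $\Sigma$ are those of $\E$. A \emph{weight} is a Borel function $m$ on $\sigma(\tA)$ with $|m|\leq1$.

\begin{definition}
A contraction semigroup $P$ belongs to $\Cl(m)$ if $P\inter{\Lambda}\tP$ for some $\Lambda$ with dense range such that, for all $x\in\K$ and all bounded Borel functions $k$,
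\begin{equation}\tag{a}\label{a}
\norm{\Lambda(km)(\tA)x}\leq\sup|k|\;\norm{\Lambda x}.
\end{equation}
It belongs to $\Ql(m)$ if it is quasi-similar to $\tP$ and $P\inter{\Lambda}\tP\inter{\tL}P$, where $\Lambda$ and $\tL$ are contractions, $\Lambda$ is a quasi-affinity, and $\tL\Lambda=m(\tA)$.
\end{definition}

If $\Lambda$ is proper in the sense of \cite{PV}, the induced resolution of identity satisfies $\mathtt{F}_\Omega\Lambda=\Lambda\E_\Omega$. Taking the supremum over $k$ then shows that \eqref{a} is exactly hypothesis (a) of \cite[Theorem 2.1]{PV}, namely $\int|m|\,d|\inn{\mathtt{F}f}{g}|\leq\norm f\norm g$ for $f\in\Ran\Lambda$. We shall not need properness. The restriction $|m|\leq1$ is harmless, because \eqref{a} forces $\Lambda\E_{\{|m|>1\}}=0$. The class $\Ql(m)$ corresponds to the two-sided hypothesis of \cite[Theorem 2.2]{PV}, and $\Ql(m)\subset\Cl(m)$ since $\Lambda(km)(\tA)=\Lambda k(\tA)\tL\Lambda$. For $m=0$, condition \eqref{a} is void.

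The optimal substitute for \eqref{eq:PV} is the function
\begin{equation}\label{eq:K}
K(t)=\inf\left\{\norm h_\infty+\beta;\ h\in H^\infty,\ \beta\geq0,\ |e^{-\gamma t}-h(\gamma)|\leq\beta|m(\gamma)|\text{ for a.e. }\gamma\in\Sigma\right\}.
\end{equation}

\begin{theorem}\label{thm:rate}
For every weight $m$ and every $t\geq0$,
\[
\frac13K(t)\leq\sup_{P\in\Ql(m)}\norm{P_t-P_\infty}\leq\sup_{P\in\Cl(m)}\norm{P_t-P_\infty}\leq K(t).
\]
\end{theorem}

The proof is in Section~\ref{pf:rate}. The choice $h=0$ gives back \eqref{eq:PV}, and $h(z)=e^{-tz}$ gives $K\leq1$. The decay of $K$ is governed by the following two conditions.
\begin{itemize}
\item[(B)] There are $\theta\in\Theta$ and $c>0$ such that $|m|\geq c|\theta|$ a.e.\ on $\Sigma$.
\item[(S)] There is $\delta>0$ such that, for all distinct $z,w\in\Sigma$ outside a fixed null set,
\[
|z+\overline w-2\g|<\delta\quad\Longrightarrow\quad|m(z)|+|m(w)|\geq\delta\,\frac{|z-w|}{|z+\overline w-2\g|}.
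\]
\end{itemize}
The last quotient is the pseudo-hyperbolic distance of the half-plane $\{\Re z>\g\}$, and is at most $1$. We can now state our main result.

\begin{theorem}\label{thm:main}
Let $\tA$ be normal with spectral gap $\g$, and let $m$ be a weight.
\begin{enumerate}
\item Every $P\in\Cl(m)$ converges to equilibrium if and only if {\rm(B)} holds. In that case there are $C,N<\infty$ such that, for all $P\in\Cl(m)$ and $t\geq0$,
\[
\norm{P_t-P_\infty}\leq C(1+t)^Ne^{-\g t}.
\]
Otherwise some $P\in\Ql(m)$ satisfies $\norm{P_t-P_\infty}=1$ for all $t\geq0$.
\item Every $P\in\Cl(m)$ is hypocoercive with rate $\g$ if and only if {\rm(B)} and {\rm(S)} hold. In that case one constant serves for the whole class. Otherwise some $P\in\Ql(m)$ satisfies $\sup_te^{\g t}\norm{P_t-P_\infty}=\infty$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{pf:main}. Note that the counterexamples are built over the given operator $\tA$, whatever its spectral type and multiplicity. Condition \eqref{b} is the case of (B) in which $\theta$ has no zeros. It implies (S), since it bounds $|m|$ from below on vertical strips. In general (B) does not imply (S), as is shown by $\Sigma=[1,2]$ and $m(\gamma)=\gamma-1$.

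\subsection{The self-adjoint case}

When the spectrum is real, both conditions simplify and the constants can be computed.

\begin{theorem}\label{thm:sa}
Let $\tA$ be self-adjoint with spectral gap $\g$.
\begin{enumerate}
\item Condition {\rm(B)} holds if and only if $|m|\geq|g|$ a.e.\ on $\Sigma$ for some $g\in H^\infty\setminus\{0\}$, and then $\theta$ may be chosen with real zeros. Condition {\rm(S)} holds if and only if there is $\epsilon>0$ with $|m|\geq\epsilon$ a.e.\ on $\Sigma\cap(\g,\g+\epsilon)$.
\item Suppose that $|m|\geq c|\theta|$ a.e.\ on $\Sigma$, where $0<c\leq1$ and
\begin{equation}\label{eq:real}
\theta(z)=e^{-Tz}\prod_j\frac{\lambda_j-z}{\lambda_j+z},\qquad T\geq0,\quad\lambda_j>\g,\quad\sum_j\frac1{\lambda_j}<\infty .
\end{equation}
Then, for all $P\in\Cl(m)$ and $t\geq0$,
\[
\norm{P_t-P_\infty}\leq\frac{1+c}{2c\,\theta(\g)}\,e^{-\g t}.
\]
\item Every $P\in\Cl(0)$ converges to equilibrium if and only if $\Sigma$ is a finite or infinite sequence $\g=\gamma_1<\gamma_2<\cdots$ with $\sum_n1/\gamma_n<\infty$. In that case, for all $P\in\Cl(0)$ and $t\geq0$,
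\begin{equation}\label{eq:muntz}
\norm{P_t-P_\infty}\leq\Bigg(\prod_{n\geq2}\frac{\gamma_n+\g}{\gamma_n-\g}\Bigg)e^{-\g t},
\end{equation}
and there is $P\in\Cl(0)$ for which the constant cannot be decreased.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{pf:sa}. Even for $m(\gamma)=ce^{-T\gamma}$, the second item multiplies the constant $1/m(\g)$ of \cite{PV} by $(1+c)/2$. For a weight with infinitely many zeros in a continuous spectrum, take $\Sigma=[1,\infty)$ and $m(\gamma)=\min(1,\operatorname{dist}(\gamma,\{4,9,16,\dots\}))$. The right-hand side of \eqref{eq:PV} is then infinite for all $t$, whereas the second item gives the bound $\pi^{-1}\sinh(\pi)e^{-t}$.

\subsection{Beyond the normal case}

Condition (B) is an inequality between two operators, and in this form it makes sense for any reference semigroup. The functional calculus used here is recalled in Section~\ref{pf:prelim}.

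\begin{theorem}\label{thm:general}
Let $\tP$ be a contraction semigroup, not necessarily normal, which is hypocoercive with rate $\widetilde\gamma$. Let $M$ be a bounded operator commuting with $\tP$.
\begin{enumerate}
\item Suppose that, for some $\theta\in\Theta$ and $c>0$,
\begin{equation}\label{eq:Bop}
\norm{Mx}\geq c\norm{\theta(\tA)x},\qquad x\in\K_0 .
\end{equation}
If $P$ is a contraction semigroup and $P\inter{\Lambda}\tP\inter{\tL}P$, where $\Lambda$ has dense range and $\tL\Lambda=M$, then $P$ is hypocoercive with every rate $\gamma<\widetilde\gamma$.
\item Suppose that there are no such $\theta$ and $c$, and replace $(\tP,M)$ by the direct sum of countably many copies of itself. Then there are $P,\Lambda,\tL$ as in {\rm(1)} with $\norm{P_t-P_\infty}=1$ for all $t\geq0$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{pf:general}. Passing to the direct sum does not affect \eqref{eq:Bop}. Theorem~\ref{thm:main} shows that this step is unnecessary when $\tA$ is normal and $M=m(\tA)$. We do not know whether it can always be avoided, nor what the best numerical factor in Theorem~\ref{thm:rate} is.

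\section{Applications}\label{sec:appl}

\subsection{Non-local Jacobi semigroups}

The generators introduced in \cite{CPSV} are obtained by adding downward jumps to the Jacobi operator $x(1-x)\partial^2-(\g x-\mu)\partial$ on $[0,1]$. They generate contraction semigroups on the $\Leb^2$ space of an invariant probability measure, with the polynomials as a core \cite[Theorem 2.1]{CPSV}. The jump part maps $x^n$ to a multiple of $x^{n-1}$. Nothing else about them is needed for the next result.

\begin{theorem}\label{thm:jacobi}
Let $\nu$ be a compactly supported probability measure on $\R^d$, let $\g>0$, and let $P=(e^{-t\A})_{t\geq0}$ be a contraction semigroup on $\Leb^2(\nu)$. Suppose that, for each $n\geq0$, every polynomial $f$ of degree at most $n$ lies in the domain of $\A$, and that $\A f-n(n-1+\g)f$ is a polynomial of degree less than $n$. Then, for all $t\geq0$,
\[
\norm{P_t-P_\infty}\leq\frac{\Gamma(2+\g)}{\Gamma(1+p)\Gamma(1+q)}\,e^{-\g t},\qquad\text{where }p,q\in\C,\quad p+q=1+\g,\quad pq=2\g .
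\]
The same bound holds for finite tensor products of such semigroups with a common $\g$, and in particular for the non-local Jacobi semigroups on $[0,1]^d$ of \cite[Theorem 3.2]{PV}.
\end{theorem}

The proof is in Section~\ref{pf:jacobi}. The constant of \cite[Theorem 3.2]{PV} is $\mathfrak m(\g-1)/(\g-\mathfrak m)$, with $\max_i\mu_i<\mathfrak m<\g$, and the one-dimensional variance estimate of \cite[Theorem 2.5]{CPSV} also has $\g-\mathfrak m$ in its denominator. For a fixed non-zero jump kernel both blow up as $\mu\uparrow\g$. Our constant is independent of the drift, the jumps and the dimension. For instance, it equals $35$ when $\g=6$. The earlier constants can be smaller when $\mu$ is far from $\g$, and we do not claim optimality within the Jacobi class.

\subsection{Reference semigroups with separated spectrum}

The classical Laguerre and Hermite operators have $\Sigma=\{1,2,\dots\}$, so that some weight is indispensable. For such spectra the criterion is that \eqref{b} hold outside a sparse set.

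\begin{theorem}\label{thm:sep}
Let $\tA$ be self-adjoint with spectral gap $\g$, and suppose that the distances between distinct points of $\Sigma$ are bounded away from zero. If
\begin{equation}\label{eq:sep}
\sum_{\gamma\in\Sigma,\ |m(\gamma)|<e^{-T\gamma}}\frac1\gamma<\infty\qquad\text{for some }T\geq0,
\end{equation}
then every $P\in\Cl(m)$ is hypocoercive with rate $\g$. Otherwise some $P\in\Ql(m)$ does not converge to equilibrium.
\end{theorem}

The proof is in Section~\ref{pf:sep}.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}\label{pf:prelim}

We use the calculus of Sz.-Nagy and Foias \cite[Chapter III]{NF} in the following form. If all orbits of a contraction semigroup $(e^{-t\A})_{t\geq0}$ tend to $0$, there is a contractive unital homomorphism $h\mapsto h(\A)$ on $H^\infty$ which sends $e^{-tz}$ to $e^{-t\A}$ and $(z+1)^{-1}$ to $(\A+1)^{-1}$. It maps bounded, pointwise convergent sequences to sequences that converge in the weak operator topology, and it agrees with the Borel calculus if $\A$ is normal.

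Suppose that $P\inter{\Lambda}\tP$, that $\Lambda$ has dense range and that $\tP$ converges to equilibrium. The mean ergodic theorem gives $P_\infty\Lambda=\Lambda\tP_\infty$. Hence $\Lambda\K_0$ is dense in $\Hs_0$, and the orbits of $P$ in $\Hs_0$ tend to $0$. The identity $h(\A)\Lambda=\Lambda h(\tA)$ holds on $\K_0$ for polynomials in $(z-1)/(z+1)$, and then, by Fej\'er's theorem, for all $h\in H^\infty$. Therefore
\begin{equation}\label{eq:vN}
\norm{\Lambda h(\tA)x}\leq\norm h_\infty\norm{\Lambda x},\qquad x\in\K_0,\ h\in H^\infty .
\end{equation}

Next we collect the properties of $\Theta$. We refer to \cite[Chapter II]{Ga} for the canonical factorization, and note that
\begin{equation}\label{eq:blaschke}
1-|b_\lambda(z)|^2=\frac{4\Re z\Re\lambda}{|z+\overline\lambda|^2},\qquad|b_\lambda(z)|^{-2}=1+\frac{4\Re z\Re\lambda}{|z-\lambda|^2}.
\end{equation}
Given $\theta\in\Theta$, we write $d(z)\in[0,\infty]$ for the distance from $z$ to its zeros.

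\begin{lemma}\label{lem:theta}
\begin{enumerate}
\item If $g\in H^\infty$ is bounded away from zero on a strip $\{0<\Re z\leq\delta\}$, then $g=G\theta$ with $\theta\in\Theta$ and $G,1/G\in H^\infty$.
\item Let $\theta\in\Theta$ and $R>0$. Then $\theta'\in H^\infty$, and there are $c>0$ and an integer $N\geq1$ such that
\begin{equation}\label{eq:lower}
|\theta(z)|\geq c\min(1,d(z))^N,\qquad0<\Re z\leq R .
\end{equation}
Moreover, if $(4N+2)\eta<1$, every component of $\{d<2\eta\}$ that meets this strip has diameter at most $4N\eta$.
\item For $\theta\in\Theta$ there is $\theta_1\in\Theta$, with all its zeros in $\{\Re z\geq\g\}$, such that $|\theta_1|\leq|\theta|$ on that half-plane.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The boundary values of $g$ are bounded away from zero, so its outer factor $G$ is invertible in $H^\infty$. The inner factor $\theta$ is then bounded away from zero on the strip. Its singular measure does not charge $i\R$, for otherwise $\theta$ would have a non-tangential limit $0$ there. Thus $\theta=e^{-Tz}B$, and the zeros satisfy $\Re\lambda_j>\delta$. At $z=\delta+iy$ we have $|z+\overline\lambda_j|\leq2|\lambda_j-iy|$, so that
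\[
\delta\sum_j\frac{\Re\lambda_j}{|\lambda_j-iy|^2}\leq\sum_j\left(1-|b_{\lambda_j}(z)|^2\right)\leq-2\log|\theta(z)|,
\]
which is bounded in $y$.

(2) Write $y=\Im z$. Since $|b_\lambda'(z)|\leq2\Re\lambda/|\lambda-iy|^2$, we have $|\theta'|\leq T+2D$. Choosing $y=\Im\lambda_j$ in the definition of $D$ gives $\Re\lambda_j\geq1/D$. Now let $0<\Re z\leq R$. A zero with $|\lambda_j-z|<1$ contributes at least $D^{-1}(R+1)^{-2}$ to the sum defining $D$. Hence the number of such zeros is at most any integer $N\geq D^2(R+1)^2$. Each of them satisfies $|b_{\lambda_j}(z)|\geq d(z)/(2R+1)$. For the other zeros $|\lambda_j-iy|\leq(R+1)|\lambda_j-z|$, so by \eqref{eq:blaschke} the product of the corresponding $|b_{\lambda_j}(z)|^{-2}$ is at most $\exp(4R(R+1)^2D)$. This proves \eqref{eq:lower}.

A component of $\{d<2\eta\}$ containing $z$ is a union of discs of radius $2\eta$ centered at zeros. If there were more than $N$ of them, we could choose $N+1$ whose union is connected and contains $z$. Their centers would lie within $(4N+2)\eta<1$ of $z$, which is impossible.

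(3) Replace each zero with $\Re\lambda_j<\g$ by $\g+i\Im\lambda_j$. This does not increase $|b_{\lambda_j}|$ on $\{\Re z\geq\g\}$, and it multiplies the corresponding term in the definition of $D$ by at most $\g D$.
\end{proof}

All our counterexamples in $\Ql(m)$ are assembled as follows.

\begin{lemma}\label{lem:glue}
Let $M$ commute with a contraction semigroup $\tP$, and let $\K=\bigoplus_l\K^{(l)}$ be an orthogonal decomposition that reduces both. Suppose that each $\K^{(l)}$ has an equivalent Hilbert norm $\norm\cdot_l$ for which $\tP$ is contractive and $\norm{Mx}\leq\norm x_l\leq C\norm x$. Let $P$ be the semigroup induced by $\tP$ on $\Hs=\bigoplus_l(\K^{(l)},\norm\cdot_l)$. Then $P$ is quasi-similar to $\tP$, and $P\inter{\Lambda}\tP\inter{\tL}P$, where $\Lambda$ is a quasi-affinity, $\norm\Lambda\leq C$, $\norm{\tL}\leq1$ and $\tL\Lambda=M$.
\end{lemma}

\begin{proof}
Take $\Lambda=\bigoplus_lI$ and $\tL=\bigoplus_lM$. For small enough $\epsilon_l>0$, the operator $\bigoplus_l\epsilon_lI:\Hs\to\K$ is an intertwining quasi-affinity.
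\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}\label{pf:rate}

The lower bound rests on two lemmas that do not require normality. The first one dualizes the definition of $K$. Operators on $\K$ act coordinatewise on $\K^n$.

\begin{lemma}\label{lem:dual}
Let $\tP$ be a contraction semigroup whose orbits tend to $0$, let $M$ be a bounded operator, and suppose that
\begin{equation}\label{eq:Kop}
0<r<\inf\left\{\norm h_\infty+\beta;\ h\in H^\infty,\ \beta\geq0,\ \norm{(\tP_t-h(\tA))x}\leq\beta\norm{Mx}\text{ for all }x\right\}.
\end{equation}
Then there are $\epsilon\in(0,1)$, $n\geq1$ and $u,v\in\K^n$ with $\norm{Mu}^2+\epsilon^2\norm u^2\leq1$ and
\begin{equation}\label{eq:uv}
\norm v\leq1,\qquad|\inn{h(\tA)u}{v}|\leq\norm h_\infty\ \text{ for all }h\in H^\infty,\qquad|\inn{\tP_tu}{v}|>r .
\end{equation}
\end{lemma}

\begin{proof}
Let $M_\epsilon=(M^*M+\epsilon^2)^{1/2}$ and
\[
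\mathcal W_\epsilon=\{h(\tA)+XM_\epsilon;\ \norm h_\infty+\norm X\leq r\},
\]
where $X$ denotes a bounded operator. This set is absolutely convex and, by Montel's theorem, compact in the weak operator topology. Suppose that $\tP_t=h_\epsilon(\tA)+X_\epsilon M_\epsilon\in\mathcal W_\epsilon$ for all $\epsilon\in(0,1)$. Along a sequence $\epsilon\to0$ we have $h_\epsilon\to h$ pointwise and $\norm{X_\epsilon}\to\beta$, with $\norm h_\infty+\beta\leq r$. Weak lower semicontinuity of the norm gives $\norm{(\tP_t-h(\tA))x}\leq\beta\norm{Mx}$, contrary to \eqref{eq:Kop}.

So $\tP_t\notin\mathcal W_\epsilon$ for some $\epsilon$. By the Hahn--Banach theorem, there is a linear functional $L$, continuous for the weak operator topology, with $|L|\leq r$ on $\mathcal W_\epsilon$ and $|L(\tP_t)|>r$. The functional $X\mapsto L(XM_\epsilon)$ is given by a finite rank operator of trace norm at most $1$. By the singular value decomposition it equals $\sum_{j=1}^n\inn{Xw_j}{v_j}$, with $\sum\norm{w_j}^2\leq1$ and $\sum\norm{v_j}^2\leq1$. Put $u_j=M_\epsilon^{-1}w_j$. Then $L(Y)=\inn{Yu}{v}$ for all $Y$, and the claims follow.
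\end{proof}

The second lemma turns the vectors $u,v$ into a contractive seminorm.

\begin{lemma}\label{lem:seminorm}
Let $\tP$ be a contraction semigroup on $\K$ whose orbits tend to $0$, and let $u,v\in\K$ satisfy the first two conditions in \eqref{eq:uv}. There is a Hilbertian seminorm $[\,\cdot\,]$ on $\K$ such that, for all $x\in\K$ and $s\geq0$,
\[
[\tP_sx]\leq[x]\leq\norm x,\qquad|\inn xv|\leq\sqrt2\,[x],\qquad[u+x]^2\leq1+\norm x^2 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal E\subset H^\infty$ be the linear span of the functions $e^{-sz}$, $s\geq0$. It embeds isometrically in $C(X)$, where $X$ is the Stone--\v Cech compactification of $i\R$. The Hahn--Banach and Riesz theorems give a positive measure $\omega_1$ on $X$, of mass at most $1$, such that
\[
|\inn{p(\tA)u}{v}|\leq\int|p|\,d\omega_1\leq\norm p_{\Leb^2(\omega_1)},\qquad p\in\mathcal E .
\]
The semigroup $\tP$ is the compression of a unitary group $(e^{-s\mathbf U})_{s\in\R}$, see \cite[Chapter I]{NF}. Let $\omega_2$ be the spectral measure of $\mathbf U$ at $v$. It lives on $i\R$, has mass at most $1$, and satisfies
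\[
|\inn{p(\tA)x}{v}|=|\inn{x}{p(\mathbf U)^*v}|\leq\norm x\,\norm p_{\Leb^2(\omega_2)}.
\]
Put $\omega=\omega_1+\omega_2$ and
\[
[x]=\sup\left\{|\inn{p(\tA)x}{v}|;\ p\in\mathcal E,\ \norm p_{\Leb^2(\omega)}\leq1\right\}.
\]
This is the norm of a functional on a subspace of $\Leb^2(\omega)$ that depends linearly on $x$, so it is a Hilbertian seminorm, and $[x]\leq\norm x$. Multiplication by $e^{-sz}$ preserves $\mathcal E$ and is isometric in $\Leb^2(\omega)$, whence $[\tP_sx]\leq[x]$. The choice $p=1/\sqrt2$ gives $|\inn xv|\leq\sqrt2[x]$. The last claim follows by adding the two displayed estimates and using the Cauchy--Schwarz inequality in $\R^2$.
\end{proof}

We return to the normal case. For a Borel set $\Omega\subset\Sigma$, let $K_\Omega$ be defined by \eqref{eq:K} with $\Omega$ in place of $\Sigma$.

\begin{proposition}\label{prop:norm}
If $0<r<K_\Omega(t)$, there is an equivalent Hilbert norm $\norm\cdot_*$ on $\Ran\E_\Omega$, with $\norm{m(\tA)x}\leq\norm x_*\leq\norm x$, for which $\tP$ is contractive and $\tP_t$ has norm at least $r/3$.
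\end{proposition}

\begin{proof}
We work in $\Ran\E_\Omega$ and write $\varphi x$ for $\varphi(\tA)x$. For $M=m(\tA)$ the infimum in \eqref{eq:Kop} is $K_\Omega(t)$. Let $\epsilon$, $(u_j)_{j\leq n}$ and $(v_j)_{j\leq n}$ be given by Lemma~\ref{lem:dual}, and put $m_\epsilon=\max(|m|,\epsilon)\leq1$.

We first reduce to $n=1$. Choose a vector $e$ such that $\mu=\inn{\E e}{e}$ has the same null sets as $\E$ on $\Omega$, and write $\sum_j\inn{\E u_j}{v_j}=\varphi\mu$. Then $\int m_\epsilon|\varphi|\,d\mu\leq\sum_j\norm{m_\epsilon u_j}\norm{v_j}\leq1$. The vectors
\[
u=\operatorname{sgn}(\varphi)\sqrt{|\varphi|/m_\epsilon}\;e,\qquad v=\sqrt{m_\epsilon|\varphi|}\;e
\]
satisfy $\inn{\E u}{v}=\varphi\mu$, $\norm v\leq1$ and $\norm{m_\epsilon u}\leq1$. In particular \eqref{eq:uv} holds for them.

Let $[\,\cdot\,]$ be the seminorm of Lemma~\ref{lem:seminorm}, let $\kappa=(1-m_\epsilon^2)^{1/2}$, and define
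\[
\norm x_*^2=\norm{m_\epsilon x}^2+[\kappa x]^2 .
\]
Then $\norm{m_\epsilon x}\leq\norm x_*\leq\norm x$. Since $\tP$ commutes with $m_\epsilon$ and $\kappa$, it is contractive for this norm. From $0\leq1-\kappa\leq m_\epsilon$ we get
\[
\norm u_*^2\leq1+[u-(1-\kappa)u]^2\leq3,\qquad|\inn xv|\leq\sqrt2\,[\kappa x]+\norm{m_\epsilon x}\leq\sqrt3\,\norm x_* .
\]
Thus $\norm{\tP_tu}_*>r/\sqrt3\geq(r/3)\norm u_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
The lower bound follows from Proposition~\ref{prop:norm} with $\Omega=\Sigma$ and from Lemma~\ref{lem:glue}, where we keep the original norm on $\Ker\tA$. For the upper bound, let $(h,\beta)$ be as in \eqref{eq:K}. Then $e^{-t\gamma}=h(\gamma)+k(\gamma)m(\gamma)$ a.e.\ on $\Sigma$, with $|k|\leq\beta$. By \eqref{eq:vN} and \eqref{a}, we have $\norm{P_t\Lambda x}\leq(\norm h_\infty+\beta)\norm{\Lambda x}$ for $x\in\K_0$, and $\Lambda\K_0$ is dense in $\Hs_0$.
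\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{pf:main}

We produce the function $h$ in \eqref{eq:K} by correcting a non-holomorphic approximation, as in the $\overline\partial$ proofs of the corona theorem \cite[Chapter VIII]{Ga}. In a strip the correction is elementary.

\begin{lemma}\label{lem:dbar}
Let $\theta\in\Theta$, and let $f$ be bounded and locally Lipschitz on $\C_+$. Suppose that $\overline\partial f=\theta g$, where $|g|\leq L$ and $g$ vanishes for $\Re z>R$. Then there is $h\in H^\infty$ with $|f-h|\leq C_RL|\theta|$ on $\C_+$, where $C_R$ depends only on $R$.
\end{lemma}

\begin{proof}
With $dA$ the area measure, put
\[
u(z)=\frac1\pi\int_{0<\Re w\leq R}g(w)\left(\frac1{z-w}-\frac1{1+z-i\Im w}\right)dA(w),\qquad z\in\C_+ .
\]
The kernel equals $(1+\Re w)/((z-w)(1+z-i\Im w))$, so its modulus is at most
\[
(1+R)\,|z-w|^{-1}\left(1+|\Im(z-w)|^2\right)^{-1/2}.
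\]
Hence $u$ is continuous and $|u|\leq C_RL$. The subtracted term is holomorphic in $z\in\C_+$, so $\overline\partial u=g$ in the sense of distributions. By Weyl's lemma, the continuous function $h=f-\theta u$ is holomorphic.
\end{proof}

We say that (B) or (S) holds on $\Omega$ if it holds with $\Omega$ in place of $\Sigma$, the number $\g$ being unchanged. We write
\[
e_t(z)=e^{-t(z-\g)},\qquad\rho(z,w)=\frac{|z-w|}{|z+\overline w-2\g|}.
\]
For distinct $z,w$ in $\{\Re z\geq\g\}$ we have $\rho\leq1$, with equality if one of them lies on the line $\Re z=\g$.

\begin{proposition}\label{prop:K}
Let $\Omega\subset\Sigma$ be a Borel set.
\begin{enumerate}
\item If {\rm(B)} holds on $\Omega$, then $K_\Omega(t)\leq C(1+t)^Ne^{-\g t}$ for some $C,N$. Otherwise $K_\Omega\equiv1$.
\item We have $\sup_te^{\g t}K_\Omega(t)<\infty$ if and only if {\rm(B)} and {\rm(S)} hold on $\Omega$.
\end{enumerate}
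\end{proposition}

\begin{proof}
Constants in this proof do not depend on $t$. Whenever (B) holds, we take the zeros of $\theta$ in $\{\Re z\geq\g\}$, as Lemma~\ref{lem:theta}(3) allows.

(1) Suppose that $K_\Omega(t)<1$ for some $t$. Then there is $h$ with $\norm h_\infty<1$ such that $g=e^{-tz}-h$ satisfies $|g|\leq|m|$ a.e.\ on $\Omega$. Since $|g(z)|\geq e^{-t\Re z}-\norm h_\infty$, Lemma~\ref{lem:theta}(1) yields (B).

Conversely, assume (B), let $t\geq1$, and put $f(z)=\min\{1,(t(\Re z-\g)+2)_+\}\,e_t(z)$. Then $f=e_t$ on $\Omega$, $|f|\leq e^2$ and $|\overline\partial f|\leq e^2t$. Moreover $\overline\partial f$ vanishes for $\Re z>\g-1/t$, and on the rest of $\C_+$ we have $|\theta|\geq ct^{-N}$ by \eqref{eq:lower}. Lemma~\ref{lem:dbar} gives $h$ with $\norm h_\infty\leq Ct^{N+1}$ and $|e_t-h|\leq Ct^{N+1}|m|$ a.e.\ on $\Omega$. Hence $K_\Omega(t)\leq2Ct^{N+1}e^{-\g t}$.

(2) \emph{Necessity.} Condition (B) follows from (1). For each rational $t\geq0$ there is $h_t$ with $\norm{h_t}_\infty\leq C$ and $|e_t-h_t|\leq C|m|$ a.e.\ on $\Omega$. By Cauchy's estimate, $|h_t'|\leq C/\g$ on $\{\Re z\geq\g\}$. Thus, for distinct $z,w\in\Omega$ outside one null set,
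\[
S:=\sup_{t\geq0}|e_t(z)-e_t(w)|\leq C'\left(|z-w|+|m(z)|+|m(w)|\right).
\]
Put $L=|z+\overline w-2\g|$ and $p=L-i\Im z$. Both $|z-\g+p|$ and $|w-\g+p|$ are at most $2L$, so
\[
\frac SL\geq\left|\int_0^\infty e^{-pt}(e_t(z)-e_t(w))\,dt\right|=\frac{|z-w|}{|z-\g+p|\,|w-\g+p|}\geq\frac{|z-w|}{4L^2}.
\]
Therefore $\rho/4\leq C'(L\rho+|m(z)|+|m(w)|)$, which gives (S) with $\delta=1/(8C')$.

\emph{Sufficiency.} Remove from $\Omega$ the null sets in (B) and (S). Let $N$ be given by Lemma~\ref{lem:theta}(2) for $R=\g+1$, and fix $\eta>0$ with $2\eta<\g$, $(4N+2)\eta<1$ and $12N\eta<\delta$. Call a component $W$ of $V=\{d<2\eta\}\subset\C_+$ \emph{critical} if it meets $\{\Re z\leq\g\}$. A critical component has diameter at most $4N\eta$. So it lies in $\{\Re z<\g+1\}$, and $|z+\overline w-2\g|\leq12N\eta<\delta$ for $z,w\in W\cap\Omega$. For distinct such points, the Schwarz--Pick lemma and (S) give
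\[
|e_t(z)-e_t(w)|\leq2\rho(z,w)\leq\frac2\delta\left(|m(z)|+|m(w)|\right).
\]
The closed intervals with centers $\Re e_t(z)$ and radii $2|m(z)|/\delta$, $z\in W\cap\Omega$, thus meet pairwise, and so have a common point. The same is true of the imaginary parts. We obtain $c_W\in\C$ with
\begin{equation}\label{eq:cW}
|e_t-c_W|\leq\frac4\delta|m|\quad\text{on }W\cap\Omega .
\end{equation}
After projecting $c_W$ onto the closed unit disc, we may assume $|c_W|\leq1$.

Let $\phi=c_W$ on each critical component $W$, let $\phi=e_t$ on the other components of $V$, and let $\phi=0$ outside $V$. Then $|\phi|\leq1$. Define
\[
f=(1-\psi)\chi e_t+\psi\phi,\qquad\psi=\min\{1,(2-d/\eta)_+\},\qquad\chi(z)=\min\{1,(\Re z-\g)_+\}.
\]
The function $\psi$ vanishes outside $V$, and $|e_t|\leq1$ on the support of $\chi$. Hence $f$ is locally Lipschitz, $|f|\leq1$, and
\[
|\overline\partial f|=\left|e_t\,\overline\partial((1-\psi)\chi)+\phi\,\overline\partial\psi\right|\leq1+2/\eta .
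\]
We have $f=\phi$ on $\{d<\eta\}$ and $f=e_t$ on $\{\Re z>\g+1\}$, so $f$ is holomorphic on these two sets. On the rest of $\C_+$, $|\theta|$ is bounded away from zero by \eqref{eq:lower}. Lemma~\ref{lem:dbar} therefore gives $h\in H^\infty$ with $|f-h|\leq C|\theta|$.

Finally, $|e_t-f|\leq C|m|$ on $\Omega$. On the two sets just mentioned, this is either trivial or \eqref{eq:cW}. Elsewhere $|e_t-f|\leq2$, while $|m|\geq c|\theta|$ is bounded away from zero. Thus $\norm h_\infty\leq C$ and $|e_t-h|\leq C|m|$ on $\Omega$, as required.
\end{proof}

To obtain a single counterexample for all times, we need infinitely many disjoint parts of the spectrum on which $K_\Omega$ is large. The next lemma provides them.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item If {\rm(S)} holds on $\Omega$ and $\Re z_0=\g$, there is $\epsilon>0$ with $|m|\geq\epsilon$ a.e.\ on $\Omega\cap\{0<|z-z_0|<\epsilon\}$.
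\item Let $(*)$ denote either {\rm(B)} or the conjunction of {\rm(B)} and {\rm(S)}. If $(*)$ fails on $\Sigma$, there is $z_0\in\C\cup\{\infty\}$ such that $(*)$ fails on $(\Sigma\cap U)\setminus\{z_0\}$ for every open neighborhood $U$ of $z_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise there are distinct points $w_n\in\Omega\setminus\{z_0\}$, outside the null set of (S), with $w_n\to z_0$ and $m(w_n)\to0$. Apply (S) to $(w_n,w_l)$ and let $l\to\infty$. Since $\rho(w_n,z_0)=1$, we get $|m(w_n)|\geq\delta$ for all large $n$, a contradiction.

(2) Suppose that every point $z_0$ of the sphere has an open neighborhood $U$ such that $(*)$ holds on $(\Sigma\cap U)\setminus\{z_0\}$. We claim that $(*)$ then holds on $\Sigma\cap U$, and may assume $z_0\in\Sigma$. For (B), multiply $\theta$ by $b_{z_0}$. For (S), if $\Re z_0>\g$ take $\delta\leq\Re z_0-\g$, so that no relevant pair contains $z_0$. If $\Re z_0=\g$, use (1) and take $\delta\leq\epsilon$.

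Now cover the sphere by finitely many such sets $U$. Condition (B) holds on $\Sigma$ with the product of the corresponding functions $\theta$. As for (S), we have $|z-w|\leq|z+\overline w-2\g|$. By the Lebesgue number lemma for the chordal metric, every relevant pair lies in one of the sets $U$ once $\delta$ is small. Hence $(*)$ holds on $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sufficiency of the conditions, with uniform constants, follows from Theorem~\ref{thm:rate} and Proposition~\ref{prop:K}. For the counterexamples, note first that
\begin{equation}\label{eq:monotone}
\Omega_n\uparrow\Omega\quad\Longrightarrow\quad K_{\Omega_n}(t)\uparrow K_\Omega(t).
\end{equation}
Indeed, by Montel's theorem, nearly optimal pairs $(h_n,\beta_n)$ for $\Omega_n$ have a subsequence converging to a pair admissible for $\Omega$.

Suppose that $(*)$ fails, and take $z_0$ from Lemma~\ref{lem:local}. Let $U_r$ be the set of points of $\Sigma$ whose chordal distance to $z_0$ lies in $(0,r)$. By Proposition~\ref{prop:K} and \eqref{eq:monotone}, we can choose inductively radii $r_1>r_2>\cdots>0$ and times $t_l$ such that the disjoint sets $\Omega_l=U_{r_l}\setminus U_{r_{l+1}}$ satisfy
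\[
t_l=l\ \text{ and }\ K_{\Omega_l}(t_l)>\tfrac12\quad\text{in case (1)},\qquad K_{\Omega_l}(t_l)>le^{-\g t_l}\quad\text{in case (2)}.
\]
Give $\Ran\E_{\Omega_l}$ the norm of Proposition~\ref{prop:norm}, keep the original norm on the orthogonal complement of these spaces, and apply Lemma~\ref{lem:glue}. We obtain $P\in\Ql(m)$. In case (1), $\norm{P_l-P_\infty}\geq1/6$ for all $l$, hence $\norm{P_t-P_\infty}=1$ for all $t$. In case (2), $e^{\g t_l}\norm{P_{t_l}-P_\infty}\geq l/3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sa}}\label{pf:sa}

The constants come from a division of $e^{-tz}$ by $\theta$ in which the quotient is monotone. The proof counts zeros of exponential sums, in the manner of Borwein et al.~\cite{BEZ}. The quantity $\sum_j2/\lambda_j$ plays a similar role in Stef\'ansson's bound \cite{St} for the smallest zero of a M\"untz--Legendre polynomial.

\begin{proposition}\label{prop:division}
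Let $\theta$ be as in \eqref{eq:real} and let $t\geq0$. There are $h,k\in H^\infty$ such that $e^{-tz}=h+\theta k$, the function $k$ is non-negative and non-increasing on $(0,\infty)$, and
\[
\norm h_\infty+k(\g)\leq\frac{e^{-\g t}}{\theta(\g)}.
\]
\end{proposition}

\begin{proof}
Put $t_0=T+\sum_j2/\lambda_j$. Since $\log\frac{1+x}{1-x}\geq2x$ on $[0,1)$, we have $\theta(\g)\leq e^{-\g t_0}$. So for $t\leq t_0$ we may take $h=e^{-tz}$ and $k=0$.

Let $t>t_0$. We may assume $T=0$, since a decomposition of $e^{-(t-T)z}$ can be multiplied by $e^{-Tz}$. We may also assume that $\theta$ has a finite number $n$ of zeros. Indeed, the functions $h,k$ associated with the partial products are uniformly bounded, because $\norm k_\infty\leq1+\norm h_\infty$, and Montel's theorem applies. If $n=0$, take $h=0$ and $k=e^{-tz}$.

For $n\geq1$, $\theta$ is the Laplace transform of a measure $\upsilon=(-1)^n\delta_0+U(s)\,ds$ on $[0,\infty)$, where $U$ is a real solution of $\prod_j(\partial+\lambda_j)U=0$. Expanding $\theta$ at infinity gives $U(0)=(-1)^{n-1}2\sum_j\lambda_j$. Define
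\[
k(z)=\int_{[0,t]}e^{-(t-s)z}\,\upsilon(ds),\qquad h=e^{-tz}-\theta k .
\]
Both belong to $H^\infty$. From $\theta(z)\theta(-z)=1$ we get
\[
\frac{h(z)}{\theta(z)}=\frac{e^{-tz}}{\theta(z)}-k(z)=\int_t^\infty e^{(s-t)z}U(s)\,ds,\qquad0\leq\Re z\leq\g .
\]
We shall show that
\begin{equation}\label{eq:signs}
U>0\ \text{ on }[t,\infty)\qquad\text{and}\qquad k'<0\ \text{ on }(0,\infty).
\end{equation}
This suffices. Indeed, $k(x)\to0$ as $x\to\infty$, so $k$ is positive on $(0,\infty)$. Moreover $|\theta|=1$ on $i\R$, so
\[
\norm h_\infty\leq\int_t^\infty U(s)\,ds\leq\int_t^\infty e^{(s-t)\g}U(s)\,ds=\frac{e^{-\g t}}{\theta(\g)}-k(\g).
\]

We use the classical consequence of Rolle's theorem that a non-zero real solution of a linear differential equation of order $l$, with constant coefficients and real characteristic roots, has at most $l-1$ real zeros, counted with multiplicity. For $r\in\{2,3\}$ and $x_1,\dots,x_r\geq0$, let $\phi=\phi_{x_1,\dots,x_r}$ be the exponential polynomial with Laplace transform $\theta(z)/\prod_i(z+x_i)$.

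\emph{Step 1: $\phi$ has exactly $n$ positive zeros, all simple, and is positive after the last one.} We have $\phi=\prod_j(\lambda_j-\partial)\psi$, where $\psi$ has Laplace transform $\prod_j(z+\lambda_j)^{-1}\prod_i(z+x_i)^{-1}$. The function $\psi$ and its derivatives grow at most polynomially, and $\psi(s)\sim s^{n+r-1}/(n+r-1)!$ at $0$. If $f$ vanishes at $0$ and grows at most polynomially, Rolle's theorem for $e^{-\lambda s}f(s)$ on $[0,\infty]$ shows that $(\lambda-\partial)f$ has at least one more distinct positive zero than $f$. Hence $\phi$ has at least $n$ distinct positive zeros. Also $\phi(s)\sim(-1)^ns^{r-1}/(r-1)!$ at $0$. Since $\phi$ has at most $n+r-1$ zeros, the claim follows.

\emph{Step 2: the last zero $\zeta(x,y)$ of $\phi_{x,y}$ decreases in each variable.} By symmetry, consider $x<x'$. Let $0=s_0<s_1<\dots<s_n$ be the distinct zeros of $\Psi=\phi_{x,x',y}$. We have
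\[
\phi_{x,y}=\Psi'+x'\Psi,\qquad\phi_{x',y}=\Psi'+x\Psi .
\]
By Rolle's theorem and Step 1, each of these two functions has exactly one zero in each interval $(s_{i-1},s_i)$. In $(s_{n-1},s_n)$ both pass from negative to positive values, and $\Psi<0$ there. At the point $\zeta(x,y)$ we thus have $\phi_{x',y}=(x-x')\Psi>0$, which gives $\zeta(x',y)<\zeta(x,y)$.

\emph{Step 3: conclusion.} Let $\zeta=\zeta(0,0)$. The function $\phi_{0,0}$ has $n+1$ distinct zeros in $[0,\zeta]$, so $U=\phi_{0,0}''$ has $n-1$ distinct zeros in $(0,\zeta)$. These are all its zeros, and they are simple. The sign of $U(0)$ then shows that $U>0$ on $[\zeta,\infty)$. Since $\int\upsilon(ds)=\theta(0)=1$ and $\int s\,\upsilon(ds)=-\theta'(0)=t_0$, we get
\[
0=\phi_{0,0}(\zeta)=\int_{[0,\zeta]}(\zeta-s)\,\upsilon(ds)=\zeta-t_0+\int_\zeta^\infty(s-\zeta)U(s)\,ds .
\]
Therefore $\zeta<t_0<t$. By Step 2, $t>\zeta(x,x)$ for all $x\geq0$, and so
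\[
-k'(x)=\int_{[0,t]}(t-s)e^{-(t-s)x}\,\upsilon(ds)=\phi_{x,x}(t)>0 .
\]
This proves \eqref{eq:signs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sa}]
(1) The claim on (S) follows from Lemma~\ref{lem:local}(1) and from $\rho\leq1$. For the claim on (B), let $g\in H^\infty\setminus\{0\}$, and write $g=GB$ with $G\in H^\infty$ zero-free and $B$ a Blaschke product. Let $x\geq\g$. Harnack's inequality for $\log(\norm G_\infty/|G|)$ gives $|G(x)|\geq ce^{-Tx}$. If a zero $\lambda$ satisfies $|\lambda|\leq\g/2$ or $\Re\lambda\leq|\lambda|/2$, then \eqref{eq:blaschke} gives $|b_\lambda(x)|^2\geq1/9$, and hence
\[
-\log|b_\lambda(x)|^2\leq9\left(1-|b_\lambda(x)|^2\right)\leq36\,x\,\frac{\Re\lambda}{|\g+\lambda|^2}.
\]
By the Blaschke condition, these zeros are accounted for by increasing $T$. The same condition shows that the remaining zeros satisfy $\sum1/|\lambda|<\infty$, and \eqref{eq:blaschke} gives $|b_\lambda(x)|\geq|b_{|\lambda|}(x)|$. Thus $|g|\geq c|\theta|$ on $[\g,\infty)$ for some $\theta\in\Theta$ with real zeros. The converse is obvious.

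(2) Take $h,k$ from Proposition~\ref{prop:division} and write
\[
e^{-tz}=\left(h+\tfrac12k(\g)\theta\right)+\theta\left(k-\tfrac12k(\g)\right).
\]
The last term is at most $k(\g)|m|/(2c)$ in modulus, a.e.\ on $\Sigma$. Hence $K(t)\leq\norm h_\infty+\frac{1+c}{2c}k(\g)$. Since $\frac{1+c}{2c}\geq1$, Theorem~\ref{thm:rate} gives the claim.

(3) By (1), condition (B) for $m=0$ says that $\Sigma$ lies in the zero set of a function of $\Theta$ with real zeros. So the equivalence follows from Theorem~\ref{thm:main}. Now apply Proposition~\ref{prop:division} to $\theta=\prod_{n\geq2}b_{\gamma_n}$. The function $h+k(\g)\theta$ equals $e^{-tz}$ on $\Sigma$. Hence $K(t)\leq e^{-\g t}/\theta(\g)$, which gives \eqref{eq:muntz}.

For the optimality, choose a unit eigenvector $e_n$ of $\tA$ for each $\gamma_n$. Let $P\in\Cl(0)$ be the direct sum of the semigroup of Section~\ref{subsec:example} and of the restriction of $\tP$ to $\{e_n;\ n\geq1\}^\perp$. Let $f_n$ be $e^{-\g\cdot}$ minus its projection onto the span of $e^{-\gamma_2\cdot},\dots,e^{-\gamma_n\cdot}$. The classical distance formula \cite[Section 4.2]{BE} reads
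\[
\norm{f_n}=(2\g)^{-1/2}\prod_{j=2}^n\frac{\gamma_j-\g}{\gamma_j+\g},
\]
while $e^{\g t}\norm{P_tf_n}\to(2\g)^{-1/2}$ as $t\to\infty$. As $n$ is arbitrary, $e^{\g t}\norm{P_t-P_\infty}$ tends to the constant in \eqref{eq:muntz}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}\label{pf:general}

(1) We restrict the semigroups to $\K_0$ and $\Hs_0$. Fix $0<\gamma<\gamma'<\widetilde\gamma$. The resolvent $\widetilde R(w)=(\tA-w)^{-1}$ is uniformly bounded for $\Re w\leq\gamma'$. For $0<\Re w\leq\gamma'$, the function $q_w(z)=(\theta(z)-\theta(w))/(z-w)$ satisfies $\norm{q_w}_\infty\leq\norm{\theta'}_\infty$, and the functional calculus gives
\[
\theta(w)\widetilde R(w)=\widetilde R(w)\theta(\tA)-q_w(\tA).
\]
By \eqref{eq:Bop}, $c\norm{\theta(\tA)x}\leq\norm{\tL}\norm{\Lambda x}$. Together with \eqref{eq:vN}, this yields
\[
|\theta(w)|\,\norm{\Lambda\widetilde R(w)x}\leq C\norm{\Lambda x},\qquad0<\Re w\leq\gamma' .
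\]
Apply Lemma~\ref{lem:theta}(2) with $R=\gamma'$, and recall that $\Re\lambda_j\geq1/D$. For small $\eta$, every component of $\{d<2\eta\}$ that meets $\{0<\Re w\leq\gamma\}$ is bounded and has its closure in $\{0<\Re w\leq\gamma'\}$. We use \eqref{eq:lower} where $d\geq2\eta$, and the maximum principle for $w\mapsto\Lambda\widetilde R(w)x$ inside these components. This gives
\[
\norm{\Lambda\widetilde R(w)x}\leq C'\norm{\Lambda x},\qquad0<\Re w\leq\gamma .
\]
So $R(w)\Lambda=\Lambda\widetilde R(w)$ defines an operator $R(w)$ on $\Hs_0$ of norm at most $C'$. It is a right inverse of $\A-w$ because $\A$ is closed. It is a left inverse because the image under $\Lambda$ of the domain of $\tA$ is dense and $P$-invariant, hence a core for $\A$.

A Neumann series gives $\norm{(\A-w)^{-1}}\leq2C'$ for $-1/(2C')<\Re w\leq0$, and contractivity gives the same bound further to the left. The Gearhart--Pr\"uss theorem \cite[Theorem V.1.11]{EN} states that a semigroup on a Hilbert space is exponentially stable if the resolvent of its generator exists and is bounded on $\C_+$. Applying it to $(e^{\gamma t}P_t)_{t\geq0}$ proves the claim.

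(2) The operator $M$ commutes with $\tP_\infty$, so $\K_0$ reduces it. Suppose that the infimum in \eqref{eq:Kop}, taken on $\K_0$, is less than $1$ for some $t$. Then there is $g=e^{-tz}-h$ with $\norm h_\infty<1$ and $\norm{g(\tA)x}\leq\norm{Mx}$. Lemma~\ref{lem:theta}(1) gives $g=G\theta$, so $\norm{\theta(\tA)x}\leq\norm{1/G}_\infty\norm{Mx}$, which was excluded.

Thus Lemma~\ref{lem:dual} applies with $r=1/2$ and $t=l$, for each integer $l\geq1$. On the resulting space $(\K_0)^n$, take the seminorm of Lemma~\ref{lem:seminorm} and put
\[
\norm x_l^2=\norm{Mx}^2+\epsilon^2\norm x^2+[x]^2\leq(\norm M^2+2)\norm x^2 .
\]
The semigroup $\tP$ is contractive for this norm. Moreover $\norm u_l\leq\sqrt2$ and $\norm{\tP_lu}_l>1/(2\sqrt2)$, so $\tP_l$ has norm at least $1/4$. Place these spaces in disjoint blocks of the countable direct sum, keep the original norm on their orthogonal complement, multiplied by $\max(1,\norm M)$, and apply Lemma~\ref{lem:glue}. Then $\norm{P_l-P_\infty}\geq1/4$ for all $l$, so $\norm{P_t-P_\infty}=1$ for all $t$. \qed

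\subsection{Proof of Theorem~\ref{thm:jacobi}}\label{pf:jacobi}

The numbers $\gamma_n=n(n-1+\g)$, $n\geq0$, are distinct, and $\prod_{j=0}^n(\A-\gamma_j)$ annihilates the polynomials of degree at most $n$. Hence the spaces $\Ker(\A-\gamma_n)$ span a dense subspace of $\Leb^2(\nu)$. Let $\Pi_n$ be the orthogonal projections onto them. On $\K=\bigoplus_{n\geq0}\Leb^2(\nu)$, put $\tA=\bigoplus_n\gamma_nI$ and $\Lambda(f_n)_n=\sum_n2^{-n}\Pi_nf_n$. This shows that $P\in\Cl(0)$. The constant in \eqref{eq:muntz} is
\[
\prod_{j\geq1}\frac{j^2+(1+\g)j+2\g}{j(j+1+\g)}=\prod_{j\geq1}\frac{(j+p)(j+q)}{j(j+p+q)}=\frac{\Gamma(1+p+q)}{\Gamma(1+p)\Gamma(1+q)}.
\]
For a tensor product, split each factor into its invariant vectors and their orthogonal complement. This decomposes the product orthogonally. On one summand $P_t$ is the identity. On each of the others it is a tensor product of contractions, at least one of which obeys the stated bound. \qed

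\subsection{Proof of Theorem~\ref{thm:sep}}\label{pf:sep}

Every point of $\Sigma$ is an atom of $\E$, and (S) holds by Theorem~\ref{thm:sa}(1). In view of Theorem~\ref{thm:main}, it suffices to show that (B) is equivalent to \eqref{eq:sep}. If \eqref{eq:sep} holds, take the points occurring in the sum as the zeros of $\theta$.

Conversely, assume (B), with real zeros $\lambda_j$. Suppose that distinct points of $\Sigma$ are at least $2\eta$ apart, and let $\Sigma'=\Sigma\cap\{d\geq\eta\}$. Each zero is at distance less than $\eta$ from at most one point of $\Sigma$, so $\sum_{\gamma\in\Sigma\setminus\Sigma'}1/\gamma<\infty$. For $\gamma\notin[\lambda/2,2\lambda]$ we have $-\log|b_\lambda(\gamma)|\leq3\gamma/\lambda$. Hence, for some $T'$ and all $\gamma\in\Sigma'$,
\[
|m(\gamma)|\geq e^{-T'\gamma-w(\gamma)},\qquad w(\gamma)=\sum_{j;\ \lambda_j/2\leq\gamma\leq2\lambda_j}\log\frac{3\lambda_j}{|\gamma-\lambda_j|}.
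\]
The $i$-th point of $\Sigma'$ on either side of $\lambda_j$ is at distance at least $i\eta$ from it. Therefore
\[
\sum_{\gamma\in\Sigma'}\frac{w(\gamma)}{\gamma^2}\leq\sum_j\frac{8}{\eta\lambda_j^2}\int_0^{\lambda_j}\log\frac{3\lambda_j}{s}\,ds=\frac{8(1+\log3)}{\eta}\sum_j\frac1{\lambda_j}<\infty .
\]
So the points of $\Sigma'$ with $w(\gamma)>\gamma$ have summable reciprocals, and \eqref{eq:sep} holds with $T=T'+1$. \qed

\begin{thebibliography}{99}

\bibitem{AAS} F.~Achleitner, A.~Arnold and B.~Signorello. On optimal decay estimates for ODEs and PDEs with modal decomposition. In \emph{Stochastic Dynamics Out of Equilibrium}, Springer Proc. Math. Stat. 282, 241--264, 2019.

\bibitem{ASS} A.~Arnold, C.~Schmeiser and B.~Signorello. Propagator norm and sharp decay estimates for Fokker--Planck equations with linear drift. \emph{Commun. Math. Sci.}, 20:1047--1080, 2022.

\bibitem{BE} P.~Borwein and T.~Erd\'elyi. \emph{Polynomials and Polynomial Inequalities}. Springer, 1995.

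\bibitem{BEZ} P.~Borwein, T.~Erd\'elyi and J.~Zhang. M\"untz systems and orthogonal M\"untz--Legendre polynomials. \emph{Trans. Amer. Math. Soc.}, 342:523--542, 1994.

\bibitem{CPSV} P.~Cheridito, P.~Patie, A.~Srapionyan and A.~Vaidyanathan. On non-local ergodic Jacobi semigroups: spectral theory, convergence-to-equilibrium and contractivity. \emph{J. \'Ec. polytech. Math.}, 8:331--378, 2021. arXiv:1905.07832.

\bibitem{EN} K.-J.~Engel and R.~Nagel. \emph{One-Parameter Semigroups for Linear Evolution Equations}. Springer, 2000.

\bibitem{Ga} J.~B.~Garnett. \emph{Bounded Analytic Functions}. Revised first edition, Springer, 2007.

\bibitem{Ge} L.~Gearhart. Spectral theory for contraction semigroups on Hilbert space. \emph{Trans. Amer. Math. Soc.}, 236:385--394, 1978.

\bibitem{MP} L.~Miclo and P.~Patie. On interweaving relations. \emph{J. Funct. Anal.}, 280:108816, 2021. arXiv:1910.13709.

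\bibitem{Mo} J.~W.~Moeller. On the spectra of some translation invariant spaces. \emph{J. Math. Anal. Appl.}, 4:276--296, 1962.

\bibitem{Ni} N.~K.~Nikolski. Condition numbers of large matrices, and analytic capacities. \emph{St. Petersburg Math. J.}, 17:641--682, 2006.

\bibitem{PS} P.~Patie and M.~Savov. Spectral expansions of non-self-adjoint generalized Laguerre semigroups. \emph{Mem. Amer. Math. Soc.}, 272, 2021. arXiv:1506.01625.

\bibitem{PV} P.~Patie and A.~Vaidyanathan. A spectral theoretical approach for hypocoercivity applied to some degenerate hypoelliptic, and non-local operators. arXiv:1905.07042, 2019.

\bibitem{Sa} D.~Sarason. Generalized interpolation in $H^\infty$. \emph{Trans. Amer. Math. Soc.}, 127:179--203, 1967.

\bibitem{St} \'U.~F.~Stef\'ansson. On the smallest and largest zeros of M\"untz--Legendre polynomials. \emph{Canad. Math. Bull.}, 56, 2013.

\bibitem{SRW} O.~Szehr, D.~Reeb and M.~M.~Wolf. Spectral convergence bounds for classical and quantum Markov processes. \emph{Comm. Math. Phys.}, 333:565--595, 2015. arXiv:1301.4827.

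\bibitem{NF} B.~Sz.-Nagy, C.~Foias, H.~Bercovici and L.~K\'erchy. \emph{Harmonic Analysis of Operators on Hilbert Space}. Second edition, Springer, 2010.

\bibitem{Vi} C.~Villani. Hypocoercivity. \emph{Mem. Amer. Math. Soc.}, 202(950), 2009.

\end{thebibliography}

\end{document}
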